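\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\htop}{h_{\mathrm{top}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of periodic orbit asymptotics]{A short proof of the periodic orbit asymptotics for smooth surface diffeomorphisms}
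\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liao and Tong proved that a homoclinic class of a \(C^\infty\) surface diffeomorphism, with entropy \(h>0\) and period \(\ell\), contains asymptotically \(\ell e^{nh}\) saddle points of least period \(n\in\ell\mathbb N\) with exponents outside \([-\chi,\chi]\), for every \(0<\chi<h\). We give a shorter proof. It also yields their exponential remainder, their global count and their continuation of the zeta function. One covering lemma shows that all but exponentially few of the orbits stay mostly in a fixed Pesin block. Their lifts to Sarig's coding are then tight, and the count reduces to a renewal equation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Exact asymptotics for periodic orbits are classical in uniformly hyperbolic dynamics. They are due to Margulis \cite{Margulis} and to Parry and Pollicott \cite{PP} for flows, and they follow from the work of Bowen \cite{Bowen} and Manning \cite{Manning} for basic sets of diffeomorphisms.

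Without uniform hyperbolicity one must select the orbits to be counted, because their total number can grow superexponentially \cite{Kaloshin}. On surfaces, Katok \cite{Katok} showed that the growth rate is at least the entropy \(h\). For \(C^\infty\) diffeomorphisms, Sarig \cite{Sarig} obtained a lower bound of order \(e^{nh}\), and Buzzi \cite{Buzzi} found the sharp lower constant. Burguet \cite{Burguet} proved that saddles with exponents bounded away from zero have growth rate exactly \(h\). Liao and Tong then established the exact asymptotic, first for a stable cutoff depending on the homoclinic class \cite{LT1}, and then for all cutoffs below the entropy \cite{LT2}. Here we give a simpler proof of the main results of \cite{LT2}, using no result from either paper.

Throughout, \(f\) is a \(C^\infty\) diffeomorphism of a closed surface \(M\). For a compact invariant set \(K\) and \(\chi>0\), let \(\Fix_\chi(n,K)\) be the set of fixed points of \(f^n\) in \(K\) whose two Lyapunov exponents lie outside \([-\chi,\chi]\). It may contain sinks and sources. Let \(\Per_\chi(n,K)\) be its subset of saddles of least period \(n\). The exponents of a saddle, or of an ergodic measure of saddle type, are written \(\lambda^s<0<\lambda^u\). An invariant probability measure on \(K\) is \emph{maximal} if its entropy is \(\htop(f|K)\). Such measures exist by Newhouse's theorem \cite{Newhouse}.

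\subsection{Asymptotics on a homoclinic class}

Two saddle orbits are homoclinically related if the unstable manifold of each has a transverse intersection with the stable manifold of the other. A \emph{closed homoclinic class} is the closure of the union of the orbits related to a given one. Its \emph{homoclinic period} is the greatest common divisor of their periods. The following statement contains the main theorem of \cite{LT2}.

\begin{theorem}[Class asymptotics]\label{thm:class}
Let \(\HH\) be a closed homoclinic class with entropy \(h=\htop(f|\HH)>0\) and homoclinic period \(\ell\). For every \(0<\chi<h\) there is \(\eta>0\) such that
\[
 \#\Per_\chi(n,\HH)=\ell\,\one_{\{\ell\mid n\}}e^{nh}+O(e^{(h-\eta)n}).
\]
In particular, \(e^{-nh}\#\Per_\chi(n,\HH)\to\ell\) as \(n\to\infty\) along multiples of \(\ell\).
\end{theorem}

\subsection{Concentration of exponents}

The cutoff \(\chi\) does not affect the main term, for the following reason. When the maximal measure is unique, this is \cite[Theorem~1.3]{LT2}.

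\begin{theorem}[Concentration]\label{thm:conc}
Let \(K\) be compact and invariant with \(h=\htop(f|K)>0\). Let \(I^u\) and \(I^s\) be the smallest closed intervals containing, respectively, the unstable and the stable exponents of its ergodic maximal measures. For all \(\chi,\Delta>0\) there is \(\eta>0\) such that only \(O(e^{(h-\eta)n})\) saddles \(x\in\Fix_\chi(n,K)\) satisfy
\[
 \max\{\dist(\lambda^u(x),I^u),\ \dist(\lambda^s(x),I^s)\}\ge\Delta .
\]
\end{theorem}

\subsection{Global counts and the zeta function}

If \(\htop(f)>0\), then \(f\) has finitely many ergodic maximal measures, and their supports are closed homoclinic classes \cite{BCS}. The proof of Theorem~\ref{thm:class} applies to the whole surface and gives \cite[Corollary~1.2 and Theorem~1.4]{LT2}.

\begin{theorem}[Global asymptotics]\label{thm:global}
Suppose that \(h=\htop(f)>0\), and let \(\ell_1,\dots,\ell_N\) be the homoclinic periods of the supports of the ergodic maximal measures. For every \(0<\chi<h\) there is \(\eta>0\) such that both \(\#\Per_\chi(n,M)\) and \(\#\Fix_\chi(n,M)\) equal
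\[
 e^{nh}\sum_{i:\ \ell_i\mid n}\ell_i+O(e^{(h-\eta)n}).
\]
Moreover, for a function \(H\) holomorphic on \(|t|<e^{-h+\eta}\),
\[
 \exp\sum_{n\ge1}\frac{\#\Fix_\chi(n,M)}{n}\,t^n
 =e^{H(t)}\prod_{i=1}^N(1-e^{h\ell_i}t^{\ell_i})^{-1}.
\]
\end{theorem}

\subsection{Proof mechanism}

The proof in \cite{LT2} transfers the asymptotic of \cite{LT1} to other cutoffs by an entropy estimate for partially erased orbit names. Together, the two papers rely on strong positive recurrence \cite{BCSSPR}, Bowen quotients and magic words \cite{Buzzi}, weighted Pesin blocks, and Burguet's theorem on local periodic growth \cite{Burguet}. None of these is assumed here. Apart from standard ergodic theory, we use the Yomdin--Gromov lemma, Sarig's coding, the spectral decomposition of \cite{BCS} and Gurevich's theorem. The earlier proof needs these four as well.

There are three steps. First, we follow a Bowen ball for several periods in both time directions. Hyperbolic periodic points then become near-critical values of the maps parametrizing the ball, and a quantitative Sard estimate counts them. This reproves Burguet's theorem in about a page, for saddles, sinks and sources together.

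Second, we cut an orbit into blocks of a fixed length \(m\). Covering an arbitrary block costs about \(e^{hm}\). A block along which the unstable line expands slowly costs about \(e^{hm/2}\). Hence almost all orbits have few slow blocks, and stay mostly in one Pesin block.

Third, it follows that every family of periodic points with growth rate \(h\) has tight lifts to Sarig's coding. The limits are lifts of maximal measures. This one fact shows that almost all periodic points are coded exactly once, that their exponents concentrate, and that first return loops are exponentially rare.

Several ideas are borrowed. Saving entropy on non-expanding blocks is due to Buzzi, Crovisier and Sarig \cite{BCSC}, and was adapted to periodic orbits in \cite{LT2}. From \cite{LT2} we also take the choice of an origin with bounded normal derivative, its combination with a derivative form of the reparametrization lemma (compare \cite{BurguetSym}), and the use of complex eigenlines for sinks. The Sard estimate is Yomdin's \cite{YomdinSard}. Passing from Pesin blocks to tightness in the coding follows the approach of \cite{BCSSPR} for measures. Our uses of the Bowen relation resemble arguments in \cite{BB,Buzzi,BCS}. The final renewal computation is standard; see \cite{BBG,LT1}.

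\subsection{Organization of the paper}

Section~\ref{sec:reduction} states two counting estimates and derives tightness and Theorem~\ref{thm:conc}. Section~\ref{sec:count} proves Theorem~\ref{thm:class} and the global counts. The two estimates are proved in Sections~\ref{sec:local} and~\ref{sec:slow}. Section~\ref{sec:zeta} treats the zeta function.

\section{Reduction to two counting estimates}\label{sec:reduction}

We state the two estimates, recall Sarig's coding, and prove that large periodic families have tight lifts.

Embed \(M\) in some \(\R^d\), and use the Euclidean distance and the induced metric. This does not change Lyapunov exponents. Extend \(f\) and \(f^{-1}\) to smooth compactly supported maps of \(\R^d\), and let \(\Lambda\ge2\) be a Lipschitz constant for both extensions. We write \(\nu_F\) for the uniform probability on a finite set \(F\), and \(\nu_x\) for the one on the orbit of a periodic point \(x\). Constants denoted by \(C\) never depend on \(n\).

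Fix a compact invariant set \(K\) with \(h=\htop(f|K)>0\), and fix \(\chi>0\). A sequence of sets \(E_n\) is \emph{negligible} if \(\#E_n=O(e^{(h-\eta)n})\) for some \(\eta>0\). Finite unions of negligible sequences are negligible.

\subsection{The two estimates}

For saddles, the first estimate is Burguet's theorem \cite[Theorem~3.2]{Burguet}.

\begin{proposition}[Local growth]\label{prop:local}
For every \(\eps>0\) there is \(\delta>0\) such that, for all large \(n\), every set \(E\subset\Fix_\chi(n,M)\) with \(\diam f^j(E)\le\delta\) for \(0\le j<n\) has at most \(e^{\eps n}\) points.
\end{proposition}

In particular \(\Fix_\chi(n,M)\) is finite for large \(n\). It is then finite for all \(n\), being contained in each \(\Fix_\chi(jn,M)\). We recall a standard consequence \cite[Lemma~2.3]{Burguet}.

\begin{lemma}[Entropy of limits]\label{lem:entropy}
If \(\F_n\subset\Fix_\chi(n,K)\) are nonempty invariant sets and \(\nu_{\F_n}\to\nu\) along a sequence of periods, then along this sequence
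\(\limsup\frac1n\log\#\F_n\le h_\nu(f)\le h\).
\end{lemma}

\begin{proof}
Given \(\eps\), take \(\delta\) from Proposition~\ref{prop:local} and a finite partition \(\xi\) of diameter at most \(\delta\) with \(\nu(\partial\xi)=0\). Put \(\xi^n=\bigvee_{j<n}f^{-j}\xi\). Each atom of \(\xi^n\) contains at most \(e^{\eps n}\) points of \(\F_n\). Hence, for every \(q\ge1\),
\[
 \log\#\F_n-\eps n\le H_{\nu_{\F_n}}(\xi^n)\le\lceil n/q\rceil H_{\nu_{\F_n}}(\xi^q).
\]
Divide by \(n\), and let \(n\to\infty\), \(q\to\infty\) and \(\eps\to0\) in this order.
\end{proof}

Call \((\F_n)\) a \emph{full family} if \(n\) ranges over an infinite set, the sets \(\F_n\subset\Fix_\chi(n,K)\) are invariant, and \(\frac1n\log\#\F_n\to h\). By Lemma~\ref{lem:entropy}, a sequence of invariant subsets of \(\Fix_\chi(n,K)\) is either negligible or has a subsequence which is a full family.

For \(A\ge1\) and \(\eps>0\), let \(\PP(A,\eps)\) be the set of saddle periodic points \(y\) such that, for all \(k\in\Z\) and \(j\ge0\),
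\begin{equation}\label{eq:pesin}
 \max\bigl\{\|Df^j|_{E^s(f^ky)}\|,\ \|Df^{-j}|_{E^u(f^ky)}\|\bigr\}
 \le Ae^{-hj/8+\eps|k|}.
\end{equation}
These are the periodic points of a Pesin block.

\begin{proposition}[Recurrence to a Pesin block]\label{prop:pesin}
For all \(\eps>0\) and \(0<\omega<1\) there is \(A\) such that the sets
\(\{x\in\Fix_\chi(n,K):\nu_x(\PP(A,\eps))<1-\omega\}\)
are negligible.
\end{proposition}

\subsection{Sarig's coding}

A countable Markov shift \((\Sigma,\sigma)\) is the space of two-sided paths on a countable directed graph, with the left shift. The set \(\Sigma^\#\) consists of the paths in which some vertex occurs infinitely often in the future and some vertex occurs infinitely often in the past. It carries every invariant probability. Put \(\chi_0=h/10\).

\begin{theorem}[Sarig's coding]\label{thm:sarig}
There are a countable Markov shift \(\Sigma\) and a continuous map \(\pi:\Sigma\to M\), with \(\pi\circ\sigma=f\circ\pi\), such that the following hold.
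\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=*]
\item The map \(\pi\) is finite-to-one on \(\Sigma^\#\). There is a symmetric relation \(\sim\) on vertices, each vertex being related to finitely many, such that for \(z,z'\in\Sigma^\#\) we have \(\pi z=\pi z'\) if and only if \(z_k\sim z'_k\) for all \(k\).
\item There are an invariant set \(X\subset M\) and a measurable map \(\iota:X\to\Sigma^\#\) with \(\pi\circ\iota=\mathrm{id}\) and \(\iota\circ f=\sigma\circ\iota\). The set \(X\) carries every ergodic measure, periodic or not, with \(\lambda^s<-\chi_0\) and \(\lambda^u>\chi_0\).
\item There is an invariant splitting \(T_{\pi z}M=E^s(z)\oplus E^u(z)\), continuous in \(z\in\Sigma\), such that \(\frac1j\log\|Df^j|_{E^s(z)}\|\) and \(\frac1j\log\|Df^{-j}|_{E^u(z)}\|\) have upper limits at most \(-\chi_0/2\) as \(j\to+\infty\).
\item There is \(\eps_0>0\) such that, for every \(A\), the vertex \((\iota y)_0\) takes finitely many values as \(y\) ranges over \(\PP(A,\eps_0)\).
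\end{enumerate}
\end{theorem}

This is the coding of \cite[\S12]{Sarig}; see also \cite[Theorem~3.1]{BCS}. The vertices are the rectangles of Sarig's Markov partition, \(X\) is their union, and \(\iota\) is the itinerary map from the proof of \cite[Theorem~12.5]{Sarig}. For (S1) see \cite[Summary~8.1]{BB}, and for (S3) see \cite[Proposition~12.6]{Sarig}.

Property (S4) is a case of what \cite[\S8.3]{BCSSPR} calls the bornological property. We explain how it follows from \cite{Sarig}, where \(\epsilon\) denotes the small parameter of the construction. Let \(y\in\PP(A,\eps)\) with \(\eps\le h/16\). As \(h/8>\chi_0\), we have \(y\in X\), and the Lyapunov norms \(s_{\chi_0},u_{\chi_0}\) of \cite[\S2.2]{Sarig} are \(O(e^{\eps|k|})\) at \(f^ky\). For \(j=\lceil16(\log 2A+\eps|k|)/h\rceil\), the map \(D_{f^ky}f^j\) at least halves stable vectors and at least doubles unstable ones. So the angle between them is at least \(\Lambda^{-j}\). By \cite[Lemma~2.4 and \S2.3]{Sarig}, the chart sizes satisfy \(Q_\epsilon(f^ky)\ge c(A)e^{-c'\eps|k|}\), with \(c'\) independent of \(A\) and \(\eps\). If \(\eps_0\le h/16\) and \(c'\eps_0<\epsilon/3\), then the tempered size
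\[
 q_\epsilon(y)=\epsilon\Bigl(\sum_{k\in\Z}e^{-\epsilon|k|/3}\,Q_\epsilon(f^ky)^{-1}\Bigr)^{-1}
\]
is bounded below on \(\PP(A,\eps_0)\). The chain built for \(y\) in the proof of \cite[Proposition~4.5]{Sarig} has a zeroth chart \(v\) of size at least \(e^{-\epsilon/3}q_\epsilon(y)\). There are finitely many such charts \cite[Proposition~3.5]{Sarig}. Finally \(y\) lies in the associated set \(Z(v)\), which meets finitely many rectangles \cite[\S11]{Sarig}. This gives (S4).

A \emph{lift} of a point \(x\) is an element of \(\pi^{-1}(x)\cap\Sigma^\#\).

\begin{lemma}[Lifts of periodic points]\label{lem:lifts}
The lifts of a periodic point are periodic. Two of them which agree at one coordinate are equal.
\end{lemma}

\begin{proof}
The lifts form a finite set permuted by a power of \(\sigma\). Suppose that two lifts \(z,z'\), with common period \(q\), satisfy \(z_0=z_0'\). Every concatenation of the words \(z_{[0,q)}\) and \(z'_{[0,q)}\), aligned at multiples of \(q\), lies in \(\Sigma^\#\) and is related to \(z\) at each coordinate. By (S1) it is a lift. There are finitely many lifts, so the two words coincide.
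\end{proof}

\subsection{Tightness and concentration}

An orbit meeting \(\PP(A,\eps_0)\) is a saddle orbit contained in \(X\). Proposition~\ref{prop:pesin} therefore shows that
\begin{equation}\label{eq:X}
 \text{the sinks, sources and points outside \(X\) in \(\Fix_\chi(n,K)\) are negligible.}
\end{equation}

\begin{lemma}[Tightness]\label{lem:tight}
Let \((\F_n)\) be a full family, and let \(\wh\nu_n\) be invariant probabilities on \(\Sigma\) with \(\pi_*\wh\nu_n=\nu_{\F_n}\). Then \((\wh\nu_n)\) is tight, and each of its limits projects to a maximal measure on \(K\).
\end{lemma}

\begin{proof}
Let \(0<\omega<1\). A negligible sequence makes up a vanishing proportion of \(\F_n\). So Proposition~\ref{prop:pesin} gives \(A\) with \(\nu_{\F_n}(\PP(A,\eps_0))\ge1-2\omega\) for large \(n\). By (S4) and (S1), there is a finite set \(V_\omega\) of vertices with \(\wh\nu_n\{z_0\in V_\omega\}\ge1-2\omega\). After enlarging \(V_\omega\), this holds for all \(n\). By invariance, the compact set \(\{z:z_k\in V_{2^{-|k|}\omega}\text{ for all }k\}\) has \(\wh\nu_n\)-measure at least \(1-6\omega\). This proves tightness. The last assertion follows from the continuity of \(\pi\) and Lemma~\ref{lem:entropy}.
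\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Suppose that the saddles with \(\lambda^u(x)\le\min I^u-\Delta\) are not negligible. By \eqref{eq:X}, they contain a full family \(\F_n\subset X\). Pass to a subsequence on which \(\iota_*\nu_{\F_n}\to\wh\nu\). The function \(\varphi(z)=\log\|Df|_{E^u(z)}\|\) is bounded and continuous. By (S3), its integral against an ergodic measure is the unstable exponent of the projection. Hence \(\int\varphi\,d\wh\nu\le\min I^u-\Delta\). But almost every ergodic component of \(\wh\nu\) projects to an ergodic maximal measure, so \(\int\varphi\,d\wh\nu\in I^u\). This is a contradiction. The other three one-sided deviations are excluded in the same way.
\end{proof}

\section{Periodic orbit asymptotics}\label{sec:count}

In this section \(K\) is either a closed homoclinic class or \(M\). We select one irreducible component of \(\Sigma\) for each ergodic maximal measure, show that these components code almost every periodic point exactly once, and count their loops.

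\subsection{The maximal components}

We use the following parts of \cite[Theorems~1 and~2]{BCS}. A closed homoclinic class of positive entropy has a unique maximal measure. This measure has full support in the class, and is isomorphic to the product of a Bernoulli scheme with a cyclic permutation whose order is the homoclinic period. Distinct classes meet in a set of zero entropy. Every ergodic measure of positive entropy is carried by a class, and finitely many classes have entropy above a given positive number.

Thus \(f|K\) has finitely many ergodic maximal measures \(\mu_1,\dots,\mu_N\). Their supports are classes \(\HH_i\subset K\) of entropy \(h\), with periods \(\ell_i\). When \(K\) is a class, \(N=1\) and \(\HH_1=K\). Ruelle's inequality \cite{Ruelle} gives
\begin{equation}\label{eq:ruelle}
 \lambda^s(\mu_i)\le-h,\qquad \lambda^u(\mu_i)\ge h.
\end{equation}

We also use Gurevich's theorem \cite{Gurevich}, \cite[Chapter~7]{Kitchens}. Suppose that the supremum of the entropies of the invariant probabilities of an irreducible Markov shift is \(h<\infty\), and that it is attained. Then it is attained by a single measure, which is Markov and has full support. Moreover, the numbers \(c_n\) of first return loops of length \(n\) at any given vertex satisfy
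\begin{equation}\label{eq:recurrent}
 \sum_{n\ge1}c_ne^{-nh}=1.
\end{equation}

Each ergodic measure on \(\Sigma\) is carried by an irreducible component, that is, by the closed set of paths on a strongly connected component of the graph.

\begin{lemma}[Components above a maximal measure]\label{lem:component}
Let \(\Sigma'\) be an irreducible component carrying an ergodic measure \(\wh\mu\) with \(\pi_*\wh\mu=\mu_i\). Then \(\pi(\Sigma')\subset\HH_i\), and \(\wh\mu\) is the unique measure of maximal entropy of \(\Sigma'\). It has entropy \(h\) and full support in \(\Sigma'\).
\end{lemma}

\begin{proof}
By (S3), periodic points \(z,z'\in\Sigma'\) project to saddles. Choose \(w\in\Sigma'\) which follows the orbit of \(z\) in the past and that of \(z'\) in the future. Then \(\pi w\) lies on the unstable manifold of the first saddle orbit and on the stable manifold of the second. By (S3), the tangent lines to these manifolds are \(E^u(w)\) and \(E^s(w)\), so the intersection is transverse. Thus all these saddle orbits are homoclinically related.

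Periodic points are dense in \(\Sigma'\), so \(\pi(\Sigma')\) lies in one closed class. That class carries \(\mu_i\), hence equals \(\HH_i\). Finite-to-one factor maps preserve entropy. So \(\wh\mu\) has entropy \(h\), and no measure on \(\Sigma'\) has more. Gurevich's theorem gives the rest.
\end{proof}

By \eqref{eq:ruelle} and (S2), we may define \(\wh\mu_i=\iota_*\mu_i\). Let \(\Sigma_i\) be the component carrying it, and put \(\Sigma_*=\Sigma_1\cup\dots\cup\Sigma_N\). Lemma~\ref{lem:component} shows that the \(\Sigma_i\) are distinct, and that
\begin{equation}\label{eq:simplex}
 \begin{gathered}
 \text{an invariant probability on \(\Sigma_*\) with maximal projection}\\
 \text{is a convex combination of \(\wh\mu_1,\dots,\wh\mu_N\).}
 \end{gathered}
\end{equation}
The graph of \(\Sigma_i\) has period \(\ell_i\). Indeed, the eigenvalues of a fully supported Markov measure on an irreducible graph of period \(q\) are the \(q\)-th roots of unity. Those of the isomorphic measure \(\mu_i\) are the \(\ell_i\)-th roots of unity.

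\subsection{Points coded exactly once}

Choose a vertex \(a_i\) of each \(\Sigma_i\). Call \(x\in\Fix_\chi(n,K)\) \emph{regular} if it has exactly one lift \(z\) in \(\Sigma_*\), and \(z_k\in\{a_1,\dots,a_N\}\) for at least two indices \(0\le k<n\). Uniqueness of the lift forces \(\sigma^nz=z\).

\begin{proposition}[Regularity]\label{prop:regular}
The irregular points of \(\Fix_\chi(n,K)\) are negligible.
\end{proposition}

\begin{proof}
Otherwise, by \eqref{eq:X}, there is a full family \(\F_n\subset X\) all of whose points fall under the same one of the three cases below. We pass to subsequences freely, using Lemma~\ref{lem:tight}.

\emph{(1) No lift in \(\Sigma_*\).}
Let \(\iota_*\nu_{\F_n}\to\wh\nu\), and choose a vertex \(v\) with \(\wh\nu\{z_0=v\}>0\). The component \(\Sigma'\) of \(v\) carries an ergodic component \(\wh\mu\) of \(\wh\nu\) which projects to some \(\mu_i\). Since \(\{z_0=v\}\) is open, for large \(n\) there is \(x\in\F_n\) whose periodic lift \(z=\iota x\) passes through \(v\). Thus \(z\in\Sigma'\).

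For \(\wh\mu\)-almost every \(w\), the sequence \(\iota\pi w\) lies in \(\Sigma_i\) and is related to \(w\) at each coordinate. By Lemma~\ref{lem:component}, \(\wh\mu\) has full support in \(\Sigma'\). So for every \(j\) we can find such a \(w\) agreeing with \(z\) on \([-j,j]\). Each vertex is related to finitely many, so a diagonal argument yields \(z'\in\Sigma_i\) with \(z'_k\sim z_k\) for all \(k\). As \(z\) is periodic, \(z'\) uses finitely many vertices and lies in \(\Sigma^\#\). By (S1), it is a lift of \(x\) in \(\Sigma_*\), a contradiction.

\emph{(2) At least two lifts in \(\Sigma_*\).}
For each orbit \(\mathcal O\subset\F_n\), choose two distinct lifts in \(\Sigma_*\) of one of its points, and take the uniform measure on the \((\sigma\times\sigma)\)-orbit of this pair. Let \(\rho_n\) be the average of these measures with weights \(\#\mathcal O/\#\F_n\). By Lemma~\ref{lem:lifts}, \(\rho_n\) is carried by the closed set
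\[
 W=\{(z,z')\in\Sigma_*\times\Sigma_*:\pi z=\pi z',\ z_0\ne z_0'\}.
\]
Both marginals project to \(\nu_{\F_n}\), so \((\rho_n)\) is tight. Let \(\rho\) be a limit; then \(\rho(W)=1\). By \eqref{eq:simplex}, both marginals of \(\rho\) are convex combinations of the measures \(\iota_*\mu_i\). Hence \(z=\iota\pi z=\iota\pi z'=z'\) for \(\rho\)-almost every pair, a contradiction.

\emph{(3) One lift in \(\Sigma_*\), with at most one visit.}
The uniform measure on these lifts gives mass at most \(1/n\) to the open set \(\{z_0\in\{a_1,\dots,a_N\}\}\). A limit gives it mass zero. This contradicts \eqref{eq:simplex}, since \(\wh\mu_i\{z_0=a_i\}>0\).
\end{proof}

\subsection{Counting by first returns}

The case \(K=\HH\) of the next proposition is Theorem~\ref{thm:class}.

\begin{proposition}[Counting formula]\label{prop:formula}
For \(0<\chi<h\), there is \(\eta>0\) such that both \(\#\Fix_\chi(n,K)\) and \(\#\Per_\chi(n,K)\) equal \(e^{nh}\sum_{\ell_i\mid n}\ell_i+O(e^{(h-\eta)n})\).
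\end{proposition}

\begin{proof}
We decrease \(\eta>0\) finitely many times. Assume first that \(\chi<\chi_0/2\). By (S3) and Lemma~\ref{lem:component}, \(\pi\) maps the fixed points of \(\sigma^n\) in \(\Sigma_*\) into \(\Fix_\chi(n,K)\).

Let \(Z_n^i\) be the set of fixed points of \(\sigma^n\) in \(\Sigma_i\) which pass through \(a_i\). A regular point has exactly one preimage in \(\bigcup_iZ_n^i\). By Lemma~\ref{lem:lifts}, any point has at most \(Nn\) preimages there. Proposition~\ref{prop:regular} therefore gives
\begin{equation}\label{eq:compare}
 \#\Fix_\chi(n,K)=\sum_i\#Z_n^i+O(e^{(h-\eta)n}).
\end{equation}

Fix \(i\), and let \(c_n\) count the first return loops of length \(n\) at \(a_i\). Repeating such a loop gives a periodic sequence whose image is irregular. Distinct loops have distinct images by Lemma~\ref{lem:lifts}. Hence \(c_n=O(e^{(h-\eta)n})\), and \(F(t)=\sum c_nt^n\) is holomorphic on \(|t|<e^{-h+\eta}\).

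In an element of \(Z_n^i\), the zeroth coordinate occupies one of the \(k\) positions of a first return loop of some length \(k\le n\). The rest of the period is an arbitrary concatenation of such loops. Thus
\[
 \sum_{n\ge1}\#Z_n^i\,t^n=\frac{tF'(t)}{1-F(t)}.
\]
The loop lengths have greatest common divisor \(\ell_i\). By \eqref{eq:recurrent}, the solutions of \(F(t)=1\) in \(|t|\le e^{-h}\) are therefore the points \(t_0\) with \((e^ht_0)^{\ell_i}=1\). At each of them \(t_0F'(t_0)=\sum kc_ke^{-kh}>0\), so the quotient has a simple pole with principal part \((1-t/t_0)^{-1}\). These principal parts add up to \(\ell_i/(1-e^{h\ell_i}t^{\ell_i})\). The remainder is holomorphic on a disk of radius greater than \(e^{-h}\), and Cauchy's estimate gives
\[
 \#Z_n^i=\ell_i\one_{\{\ell_i\mid n\}}e^{nh}+O(e^{(h-\eta)n}).
\]
With \eqref{eq:compare}, this proves the formula for \(\Fix_\chi\) when \(\chi<\chi_0/2\).

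Now let \(\chi\le\chi'<h\). A point of \(\Fix_\chi(n,K)\setminus\Per_{\chi'}(n,K)\) is a sink or a source, or a saddle with an exponent in \([-\chi',\chi']\), or has least period at most \(n/2\). Points of the first kind are negligible by \eqref{eq:X}. Those of the second kind are negligible by Theorem~\ref{thm:conc} and \eqref{eq:ruelle}. Those of the third kind number \(O(\sum_{k\le n/2}e^{kh})=O(e^{nh/2})\). Since
\[
 \Per_{\chi'}(n,K)\subset\Fix_{\chi'}(n,K)\subset\Fix_\chi(n,K),
\]
both formulas hold for \(\chi'\). As \(\chi\) may be taken arbitrarily small, this covers every \(0<\chi'<h\).
\end{proof}

\section{Proof of the local growth estimate}\label{sec:local}

We derive a one-step covering lemma from the Yomdin--Gromov lemma, and iterate it to prove Proposition~\ref{prop:local}. The same lemma is used in Section~\ref{sec:slow}.

\subsection{Covering one step}

Let \(Q=(0,1)^2\) and \(r\ge2\). For a \(C^r\) map \(G\) on \(Q\), put \(|G|_r=\max_{1\le k\le r}\sup\|D^kG\|\). A \emph{reparametrization} is a \(C^r\) map \(\theta:Q\to Q\) such that \(|G\circ\theta|_r\le|G|_r\) for all \(C^r\) maps \(G:Q\to\R^d\). Reparametrizations satisfy \(\|D\theta\|\le1\) and are closed under composition. The chain rule gives \(c_r\ge1\) with
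\[
 |G\circ\theta|_r\le c_r|G|_r|\theta|_r\qquad\text{whenever }|\theta|_r\le1,
\]
so every \(\theta:Q\to Q\) with \(|\theta|_r\le1/c_r\) is a reparametrization.

To \emph{subdivide at scale} \(\rho\le1\) is to cover \(Q\) by at most \(4\rho^{-2}\) open subsquares of side \(\rho\) and compose with their affine parametrizations. These are reparametrizations. They multiply \(|G|_r\) by at most \(\rho\), and \(\sup\|D^rG\|\) by at most \(\rho^r\).

The Yomdin--Gromov lemma \cite{Yomdin,Gromov}, \cite[Theorem~1]{BN} is the following statement. Let \(Z\subset[-2,2]^k\) be a semialgebraic set of dimension at most two, defined by polynomial equations and inequalities whose degrees sum to at most \(\beta\). Then \(Z\) is covered by the images of at most \(C(k,\beta,r)\) maps \(g:Q\to Z\) of class \(C^r\) with \(|g|_r\le1\).

\begin{lemma}[Values and near-critical values]\label{lem:yg}
There is \(C_r\), depending only on \(r\) and \(d\), such that the following hold for \(G:Q\to\R^d\) with \(|G|_r\le B\) and \(B\ge1\).
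\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For \(y\in\R^d\), the set \(\{|G-y|\le1\}\) is covered by the images of at most \(C_rB^{2/r}\) reparametrizations \(\theta\) with \(|G\circ\theta|_r\le1\).
\item The set \(G(\{\|DG\|\le1\})\) is covered by at most \(C_rB^{2/r}\) unit balls.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide at scale \(B^{-1/r}\). This does not increase \(\|DG\|\), so it suffices to find boundedly many maps or balls when \(\|D^rG\|\le1\). Let \(P\) be the Taylor polynomial of \(G\) of degree \(r-1\) at the center of \(Q\). Then \(\|D^k(G-P)\|\le1\) for \(0\le k\le r\).

For (a), apply the Yomdin--Gromov lemma to
\[
 \{(u,P(u)-y):u\in Q,\ |P(u)-y|\le2\}.
\]
We obtain boundedly many maps \(\theta\) covering \(\{|G-y|\le1\}\), with \(|\theta|_r\le1\) and \(|P\circ\theta|_r\le1\). Hence \(|G\circ\theta|_r\le1+c_r\). Subdivide at scale \(1/(1+c_r)\).

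For (b), apply it to the set of \(u\in Q\) where the Hilbert--Schmidt norm of \(DP(u)\) is at most \(3\). This set contains \(\{\|DG\|\le1\}\), and \(\|DG\|\le4\) on it. For each of the resulting maps \(\theta\), the map \(G\circ\theta\) is \(4\)-Lipschitz. Its image is therefore covered by boundedly many unit balls.
\end{proof}

A \emph{cell} is a \(C^r\) map \(\psi:Q\to M\). A \emph{refinement} of \(\psi\) is a cell \(\psi\circ\theta\), where \(\theta\) is a reparametrization. Every upper bound on \(|f^t\circ\psi|_r\) passes to refinements. For each \(\delta>0\), finitely many cells with \(|\psi|_r\le\delta\) cover \(M\).

\begin{lemma}[One step]\label{lem:step}
Let \(\eps>0\), and let \(r\ge2\) satisfy \(r>8\log\Lambda/\eps\). There are \(p\ge1\) and \(0<\delta_0\le1\) with the following property. If \(\delta\le\delta_0\), \(\psi\) is a cell with \(|\psi|_r\le\delta\), and \(y\in M\), then each of the sets
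\[
 \textup{(i)}\ \ \{|f^p\circ\psi-y|\le\delta\},\qquad\qquad
 \textup{(ii)}\ \ \{\|D(f^p\circ\psi)\|\le\delta\}
\]
is covered by the images of at most \(e^{\eps p}\) reparametrizations \(\theta\) with \(|f^p\circ\psi\circ\theta|_r\le\delta\).
\end{lemma}

\begin{proof}
Choose \(p\) with \(C_r^2(2\Lambda^p)^{4/r}\le e^{\eps p}\). By the chain rule, \(|f^p\circ\psi|_r\le\Lambda^p\delta+O(\delta^2)\), with a constant depending only on \(f,p,r\). So \(G=\delta^{-1}f^p\circ\psi\) satisfies \(|G|_r\le2\Lambda^p\) if \(\delta_0\) is small. For (i), use Lemma~\ref{lem:yg}(a). For (ii), use Lemma~\ref{lem:yg}(b), and then (a) for each of the balls.
\end{proof}

\subsection{Periodic points as near-critical values}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Fix an integer \(k\) with \(k\chi>4\log\Lambda\). Take \(n\) large and put \(\gamma=\Lambda^{-4n}\).

\emph{(1) Separation.}
Let \(x\ne y\) be in \(\Fix_\chi(n,M)\), and let \(A=D_xf^n\), acting on \(T_xM\). Its eigenvalues are at distance at least \(1/2\) from \(1\), so
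\[
 \|(A-I)^{-1}\|=\frac{\|A-I\|}{|\det(A-I)|}\le8\Lambda^n.
\]
Write \(y-x=w+O(|y-x|^2)\) with \(w\in T_xM\). Since \(\|D^2f^n\|\le C\Lambda^{2n}\), Taylor's formula gives
\[
 y-x=f^ny-f^nx=Aw+O(\Lambda^{2n}|y-x|^2).
\]
Thus \(|(A-I)w|\le C\Lambda^{2n}|y-x|^2\), and so \(|y-x|\le C\Lambda^{3n}|y-x|^2\). For large \(n\), a ball of radius \(\gamma\) therefore contains at most one point of \(\Fix_\chi(n,M)\).

\emph{(2) Vectors with bounded iterates.}
Let \(\alpha_1,\alpha_2\) be the eigenvalues of \(A^k\). Put \(N_i=\alpha_i^{-1}A^k\) if \(|\alpha_i|>1\), and \(N_i=\alpha_iA^{-k}\) otherwise. In both cases the scalar factor has modulus at most \(e^{-k\chi n}\). By the Cayley--Hamilton theorem, \((I-N_1)(I-N_2)=0\), that is, \(I=N_1+N_2-N_1N_2\). Hence
\begin{equation}\label{eq:ch}
 |w|\le3e^{-k\chi n}\max_{|j|\le2kn}|D_xf^jw|\qquad(w\in T_xM).
\end{equation}

\emph{(3) Covering.}
Apply Lemma~\ref{lem:step} with \(\eps'=\eps/(4k+2)\) to obtain \(r,p\) and \(\delta=\delta_0\). Let \(E\) be as in the statement, and choose \(y\in E\). By periodicity, \(|f^jx-f^jy|\le\delta\) for all \(x\in E\) and all \(j\).

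Let \(T\) be the least multiple of \(p\) with \(T\ge2kn\). Start from a finite cover of \(M\) by cells with \(|\psi|_r\le\delta\). Apply Lemma~\ref{lem:step}(i) successively, with centers \(f^py,f^{2p}y,\dots,f^{2T}y\). This covers \(E\) by at most \(Ce^{2\eps'T}\) cells \(\psi\) such that \(|f^t\circ\psi|_r\le\delta\) for \(t=0,p,\dots,2T\).

For such a cell put \(\phi=f^T\circ\psi\). Then \(|\phi|_r\le1\), and \(\|D(f^j\circ\phi)\|\le\Lambda^p\) for \(|j|\le T\). If \(\phi(u)\in\Fix_\chi(n,M)\), then \eqref{eq:ch} gives
\[
 \|D_u\phi\|\le3\Lambda^pe^{-k\chi n}\le\gamma
\]
for large \(n\). By Lemma~\ref{lem:yg}(b) for \(G=\phi/\gamma\), all these points \(\phi(u)\) lie in \(C_r\gamma^{-2/r}\le C_re^{\eps'n}\) balls of radius \(\gamma\). By step (1),
\[
 \#E=\#f^T(E)\le Ce^{2\eps'T+\eps'n}\le Ce^{(4k+1)\eps'n}\le e^{\eps n}
\]
for large \(n\), uniformly in \(E\).
\end{proof}

\begin{remark}
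Only numerical constants in this section depend on the dimension of \(M\); compare \cite[Question~3.1]{Burguet}.
\end{remark}

\section{Slow blocks and the recurrence estimate}\label{sec:slow}

We return to a general compact invariant set \(K\) of entropy \(h>0\), and put \(b=h/4\). We show that few orbits have many slow blocks, and deduce Proposition~\ref{prop:pesin} from the maximal inequality.

\subsection{Orbits with many slow points}

Along each periodic orbit, choose complex lines \(L(x)\subset T_xM\otimes\mathbb C\) with \(Df\,L(x)=L(fx)\), which are eigenlines of the return derivative for an eigenvalue of largest modulus. For a saddle, \(L\) is the complexification of \(E^u\). Norms and distances refer to the Hermitian extension of the metric. The set of \emph{slow points} is
\[
 S_m=\{x\text{ periodic}:\|D_xf^j|_{L(x)}\|\le e^{bj}\text{ for }0\le j\le m\}.
\]

\begin{lemma}[Slow orbits]\label{lem:slow}
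For every \(0<\omega<1\) there is \(m\ge1\) such that the points \(x\in\Fix_\chi(n,K)\) which are not sources and satisfy \(\nu_x(S_m)\ge\omega\) are negligible.
\end{lemma}

\begin{proof}
\emph{(1) Constants.}
Put \(\eps=\omega h/10\), and take \(r,p,\delta_0\) from Lemma~\ref{lem:step}. Choose \(\delta\le\delta_0\) so small that Proposition~\ref{prop:local} holds for \(\eps\) at scale \(2\Lambda^p\delta\). By the definition of entropy, we can choose a multiple \(m\) of \(p\), with \(e^{\eps m}\ge16\), and a set \(Y\subset K\), with \(\#Y\le e^{(h+\eps)m}\), such that every orbit in \(K\) is \(\delta\)-close to the orbit of a point of \(Y\) at the times \(0,\dots,m\). Put
\[
 \kappa=\tfrac12\delta\Lambda^{-2m},\qquad q=\lceil n/m\rceil.
\]

\emph{(2) The origin.}
The cocycle \(J_t(x)=|\det D_xf^t|/\|D_xf^t|_{L(x)}\|\) satisfies \(J_t\ge\Lambda^{-t}\) and
\[
 \dist(D_xf^tw,L(f^tx))=J_t(x)\dist(w,L(x)).
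\]
Let \(x\) be one of the points to be counted. It is not a source, so \(J_t(x)\to0\) as \(t\to\infty\). Replacing \(x\) by the iterate at which \(t\mapsto J_t(x)\) is largest, we may assume that \(J_t(x)\le1\) for all \(t\ge0\).

At least \(\omega n\) of the points \(x,\dots,f^{n-1}x\) are slow. At least \(\omega n/m\) of their indices lie in one residue class \(s\in\{0,\dots,m-1\}\) modulo \(m\). Replace \(x\) by \(f^sx\). Then there is \(I\subset\{0,\dots,q-1\}\) with \(\#I\ge\omega n/m\) such that
\begin{equation}\label{eq:origin}
 J_t(x)\le\Lambda^m\quad(t\ge0),\qquad f^{im}x\in S_m\quad(i\in I).
\end{equation}
Let \(E_I\) be the set of \(x\in\Fix_\chi(n,K)\) satisfying \eqref{eq:origin}. The number we wish to bound is at most \(n\sum_I\#E_I\), and there are at most \(2^q\le Ce^{\eps n}\) sets \(I\).

\emph{(3) Covering block by block.}
Fix \(I\). For \(0\le i\le q\) we construct a family \(\Psi_i\) of cells covering \(E_I\), such that every \(\psi\in\Psi_i\) satisfies
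\[
 |\psi|_r\le\kappa,\qquad |f^t\circ\psi|_r\le\delta\quad(t=0,p,\dots,im).
\]
Let \(\Psi_0\) be a finite cover of \(M\), independent of \(n\). Given \(\Psi_i\), put \(t=im\) and refine each of its cells as follows.

If \(i\notin I\), then for each \(y\in Y\) apply Lemma~\ref{lem:step}(i) successively with centers \(f^py,\dots,f^my\). The resulting cells cover \(E_I\), and
\[
 \#\Psi_{i+1}\le e^{(h+2\eps)m}\,\#\Psi_i.
\]

If \(i\in I\), first subdivide at scale \(\frac12e^{-bm}\). This multiplies the number of cells by at most \(16e^{hm/2}\). Let \(\psi\) be one of the new cells, or any refinement of it. Suppose that \(x=\psi(u)\in E_I\), and let \(w\) be the image of a unit vector under \(D_u(f^t\circ\psi)\). The subdivision and \eqref{eq:origin} give
\[
 |w|\le\tfrac12\delta e^{-bm},\qquad \dist(w,L(f^tx))\le\Lambda^m\kappa.
\]
Split \(w\) orthogonally along \(L(f^tx)\). Since \(f^tx\) is slow,
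\[
 |Df^jw|\le e^{bj}\cdot\tfrac12\delta e^{-bm}+\Lambda^j\cdot\Lambda^m\kappa\le\delta
 \qquad(0\le j\le m).
\]
Thus \(\|D_u(f^{t+j}\circ\psi)\|\le\delta\) at every parameter \(u\) with \(\psi(u)\in E_I\). We may therefore apply Lemma~\ref{lem:step}(ii) \(m/p\) times in succession and still cover \(E_I\). This gives
\[
 \#\Psi_{i+1}\le16e^{hm/2+\eps m}\,\#\Psi_i\le e^{(h/2+2\eps)m}\,\#\Psi_i.
\]

\emph{(4) The count.}
Multiplying these bounds, we find
\[
 \#\Psi_q\le Ce^{(h+2\eps)qm-hm\#I/2}\le Ce^{(h+2\eps-\omega h/2)n}.
\]
For \(\psi\in\Psi_q\) and \(0\le j<n\), the set \(f^j\psi(Q)\) has diameter at most \(2\Lambda^p\delta\). So for large \(n\), each cell contains at most \(e^{\eps n}\) points of \(E_I\). The total is at most
\[
 Cn\,e^{(h+4\eps-\omega h/2)n}=Cn\,e^{(h-\eps)n}.\qedhere
\]
\end{proof}

\subsection{From slow points to Pesin blocks}

\begin{proof}[Proof of Proposition~\ref{prop:pesin}]
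Put
\[
 R=b+\log\Lambda,\qquad \gamma=\min\{b/2,\eps\}/R,\qquad \omega'=\omega\gamma/4.
\]
Apply Lemma~\ref{lem:slow} with \(\omega'\) to \(f\) and to \(f^{-1}\). Let \(S^+\) and \(S^-\) be the two sets of slow points, and let \(m\) be the larger of the two integers obtained.

For every periodic point \(x\) and all integers \(s\le t\),
\begin{equation}\label{eq:greedy}
 \log\|Df^{t-s}|_{L(f^sx)}\|\ge b(t-s)-R\bigl(m+\#\{k\in[s,t]:f^kx\in S^+\}\bigr).
\end{equation}
To see this, walk from \(s\) towards \(t\). From a point outside \(S^+\), take a step of some length \(1\le j\le m\) along which \(L\) expands by more than \(e^{bj}\). From a point of \(S^+\), take a step of length one, along which \(L\) expands by at least \(e^{b-R}\). Stop when fewer than \(m\) iterates remain. Each of those also expands by at least \(e^{b-R}\). This proves \eqref{eq:greedy}. The analogous inequality holds for \(f^{-1}\) and \(S^-\).

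Letting \(t\to\infty\) in \eqref{eq:greedy} shows that a sink has \(\nu_x(S^+)\ge b/R\ge\omega'\). So sinks are negligible by Lemma~\ref{lem:slow}, and likewise sources. After discarding a negligible set, we may thus assume that \(x\in\Fix_\chi(n,K)\) is a saddle with \(\nu_x(S^+\cup S^-)<2\omega'\).

Apply the maximal ergodic inequality to \(\nu_x\) and \(\one_{S^+\cup S^-}\), in both time directions. Outside a set of \(\nu_x\)-measure at most \(4\omega'/\gamma=\omega\), a point \(y\) of the orbit has the following property: for every \(j\ge1\), at most \(\gamma j\) of the points \(y,\dots,f^{j-1}y\), and at most \(\gamma j\) of the points \(y,\dots,f^{-(j-1)}y\), lie in \(S^+\cup S^-\). For such a \(y\), each of the intervals \([k-j,k]\) and \([k,k+j]\) contains at most \(\gamma(|k|+j+2)\) times \(t\) with \(f^ty\in S^+\cup S^-\). By \eqref{eq:greedy} and its analogue for \(f^{-1}\), the left side of \eqref{eq:pesin} is at most
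\[
 \exp\bigl(-bj+Rm+R\gamma(|k|+j+2)\bigr)\le e^{Rm+b}\,e^{-bj/2+\eps|k|}.
\]
Since \(b/2=h/8\), this says that \(y\in\PP(e^{Rm+b},\eps)\).
\end{proof}

\section{The zeta function}\label{sec:zeta}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The two counting formulas are Proposition~\ref{prop:formula} for \(K=M\). They show that
\[
 H(t)=\sum_{n\ge1}\frac{t^n}{n}\Bigl(\#\Fix_\chi(n,M)-e^{nh}\sum_{\ell_i\mid n}\ell_i\Bigr)
\]
converges for \(|t|<e^{-h+\eta}\). For \(|t|<e^{-h}\), we have
\[
 \sum_{n:\ \ell_i\mid n}\frac{\ell_ie^{nh}}{n}\,t^n=-\log(1-e^{h\ell_i}t^{\ell_i}).
\]
Sum over \(i\), add \(H\), and exponentiate. This gives the factorization, whose right side is meromorphic on \(|t|<e^{-h+\eta}\).
\end{proof}

\end{document}
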